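\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the $S$-matrix formula\\ for cyclic permutation orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong, Xu and Yu computed the $S$-matrix of the orbifold $(V^{\otimes k})^{\langle g\rangle}$, where $g=(1,2,\dots,k)$, from the modular representation of the vertex operator algebra $V$. We derive this matrix from one trace computation and one identity of $2\times2$ matrices, without distinguishing cases. The result is a single formula for all entries, which also corrects their statement for composite $k$.
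\end{abstract}

\section{Introduction}

The cycle $g=(1,2,\dots,k)$ permutes the factors of the tensor power $V^{\otimes k}$ of a vertex operator algebra $V$, and its fixed points form the cyclic permutation orbifold. The main theorem of Dong, Xu and Yu \cite[Theorem 5.4]{DXY} expresses the $S$-matrix of this orbifold through the representation of $\Gamma=SL_2(\Z)$ attached to $V$. Our purpose is to give a short proof.

In conformal field theory, the case of prime $k$ goes back to Borisov, Halpern and Schweigert \cite{BHS}. Bantay \cite{Ba1,Ba2} found a formula for arbitrary permutation groups by evaluating characters on covering tori, and the link with Hecke operators appears in \cite{DMVV,T}. Characters can be linearly dependent, so a proof for vertex operator algebras needs trace functions with a vector inserted. The necessary twisted modules were constructed by Barron, Dong and Mason \cite{BDM}; see \cite{G} for a treatment by coverings. Dong, Ren and Xu \cite{DRX21} proved a general formula for orbifold $S$-matrices and settled prime $k$. Arbitrary $k$ was treated in \cite{DXY}, and the result was applied to fusion products in \cite{DXY2}.

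The proof in \cite{DXY} computes traces of primary vectors, separately for twisted and untwisted modules, and transforms each kind in turn. It then evaluates the general formula of \cite{DRX21} in ten cases and quotes the remaining entries from that paper. We start instead from the observation that the operator $\Delta_l(z)$ of \cite{BDM} satisfies
\[
\Delta_l(1)=l^{-L[0]}.
\]
The right side is the automorphy factor of a matrix with bottom row $(0,l)$. As a consequence, on the subalgebra $V^{\otimes f}$ with $f=\gcd(r,s,k)$, the trace of $g^s$ on a $g^r$-twisted module is, up to a phase, an ordinary trace function transformed by an integral matrix $B_{r,s}$. This holds for all $r,s$ and all vectors of the subalgebra, so by Zhu's linear independence theorem nothing is lost in restricting to it. The $S$-transformation then reduces to the identity $B_{r,s}S=A_{r,s}B_{s,-r}$ with $A_{r,s}\in\Gamma$, and a finite Fourier transform gives the theorem.

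The matrices $B_{r,s}$ describe Bantay's covering tori, and our formula has the shape of the cyclic case of \cite[(10)]{Ba2}. Finding modular coefficients by testing on special vectors is the strategy of \cite{DRX21,DXY}, and the last averaging step is standard \cite{EMS,DRX17,DRX21}. We use no result of \cite{DXY} or \cite{DRX21}. What we quote is background that \cite{DXY} also uses: modular invariance, the construction of the twisted modules, and the regularity of cyclic orbifolds together with the general description of their irreducible modules.

For composite $k$ the statement in \cite{DXY} needs corrections, to a scalar factor and to some stabilizers and orbit sums. We prove the corrected statement, for all $k$ and all entries, and list the differences in Remark \ref{corrections}.

Section 2 fixes conventions and recalls modular invariance. Section 3 describes the twisted modules and the action of $g$ on them. Their trace functions are computed and transformed in Section 4, and the $S$-matrix of the orbifold is obtained in Section 5.

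\section{Preliminary}

\subsection{Basics}

Write $\e(y)=\exp(2\pi\sqrt{-1}\,y)$, and $q=\e(\tau)$ for $\tau$ in the upper half-plane $\mathbb H$. For twisted modules we follow the convention of \cite{DLM,DRX17}. Thus, if $h$ is an automorphism of finite order of a vertex operator algebra $U$, an $h$-twisted $U$-module $M$ satisfies
\begin{equation}\label{monodromy}
\e(L(0))\,Y_M(u,z)\,\e(-L(0))=Y_M(hu,z).
\end{equation}
By the twisted Jacobi identity, $Y_M$ is determined by its values on any $h$-stable subspace that generates $U$. An automorphism $h'$ commuting with $h$ turns $M$ into the $h$-twisted module $M\circ h'$ with vertex operators $Y_M(h'u,z)$. We call $M$ \emph{$h'$-stable} if $M\circ h'\cong M$. The zero mode $o(u)$ is the weight-preserving part of $Y_M(u,1)$.

Throughout, $V\ne\C\one$ is a simple, rational, $C_2$-cofinite vertex operator algebra of CFT type with central charge $c$. Its irreducible modules are $W^0=V,W^1,\dots,W^p$, with conformal weights $\lambda_j$. As in \cite{DXY}, we assume that $\lambda_j>0$ for $j\ne0$; in particular, $V$ is self-dual. The tensor powers of $V$ inherit these properties. Put $\mu_j=\lambda_j-c/24$. A vector of weight $\lambda_j+n$ in $W^j$ is said to have \emph{degree} $n$.

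\subsection{Modular invariance}

Zhu's second grading on a vertex operator algebra $U$ is given by
\begin{equation}\label{L0}
L[0]=L(0)+\sum_{n\ge1}\frac{(-1)^{n-1}}{n(n+1)}L(n),
\end{equation}
which is diagonalizable with integral eigenvalues \cite{Z,DLM}. For a function $F$ on $U\times\mathbb H$, linear in the first variable, and a real matrix $B=(b_{mn})$ of positive determinant, set
\[
(F|B)(u,\tau)=F\big((b_{21}\tau+b_{22})^{-L[0]}u,\,B\tau\big),\qquad
B\tau=\frac{b_{11}\tau+b_{12}}{b_{21}\tau+b_{22}}.
\]
This is a right action: $(F|B)|B'=F|(BB')$. For a $U$-module $M$ let $Z_M(u,\tau)=\tr_M o(u)q^{L(0)-c_U/24}$, where $c_U$ is the central charge of $U$.

\begin{theorem}[\cite{Z,DLM}]\label{zhu}
Let $U$ be rational and $C_2$-cofinite. The functions $Z_M$ of the inequivalent irreducible $U$-modules are holomorphic in $\tau$ and linearly independent on $U\times\mathbb H$, and their span is preserved by $\Gamma$.
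\end{theorem}

Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The \emph{$S$-matrix} of $U$ is defined by $Z_M|S=\sum_N S_{M,N}Z_N$. For $V$ itself we write
\[
Z_j=Z_{W^j},\qquad Z_i|\gamma=\sum_{j=0}^p\rho(\gamma)_{i,j}Z_j\quad(\gamma\in\Gamma),\qquad S_{i,j}=\rho(S)_{i,j}.
\]

From the twisted theory we need only the following qualitative statement.

\begin{theorem}[\cite{DLM}]\label{dlm}
Let $g$ be an automorphism of finite order of $U$, and suppose that $U$ is $C_2$-cofinite and $g^r$-rational for all $r$. Let $\mathcal B(r,s)$ be the span of the functions
\[
\tr_M o(u)\,\varphi\,q^{L(0)-c_U/24},
\]
where $M$ runs over the $g^s$-stable irreducible $g^r$-twisted modules, and $\varphi$ is the operator, unique up to a scalar, with $\varphi Y_M(u,z)\varphi^{-1}=Y_M(g^su,z)$. These functions are holomorphic in $\tau$, and $\mathcal B(r,s)|S\subseteq\mathcal B(s,-r)$.
\end{theorem}

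\section{Twisted modules in permutation orbifolds}

From now on $U=V^{\otimes k}$, $g=(1,2,\dots,k)$ and $G=\langle g\rangle$. For $v\in V$ and $a\in\Z_k$, let $v^a\in U$ have $v$ in position $a$ and $\one$ elsewhere, so that $gv^a=v^{a+1}$. For $n\le k$ we identify $V^{\otimes n}$ with $V^{\otimes n}\otimes\one^{\otimes(k-n)}\subseteq U$.

A \emph{word} is a family $\bi=(i_a)_{a\in\Z_k}$ of elements of $\{0,\dots,p\}$. The group $G$ rotates words by $(g\bi)_a=i_{a-1}$, and
\[
H_\bi=\{s\in\Z_k\mid g^s\bi=\bi\}
\]
is the group of periods of $\bi$. For each integer $r$ put $d_r=\gcd(r,k)$ and $l_r=k/d_r$, and fix an integer $x_r$ with
\[
rx_r\equiv d_r\pmod k,\qquad x_0=0.
\]
We omit the subscript when $r$ is fixed. The value $r=0$ is allowed everywhere.

\subsection{$g^r$-twisted $V^{\otimes k}$-modules}

Define numbers $a_n$ and an operator $\Delta_l(z)$ on $V$ by
\[
\exp\Big(-\sum_{n\ge1}a_nt^{n+1}\frac d{dt}\Big)t=\frac{(1+t)^l-1}{l},\qquad
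\Delta_l(z)=\exp\Big(\sum_{n\ge1}a_nz^{-n/l}L(n)\Big)\,l^{-L(0)}z^{(1/l-1)L(0)}.
\]
The permutation $g^r$ has $d$ cycles of length $l$, one through each of $1,\dots,d$. For it, the construction of Barron, Dong and Mason reads as follows.

\begin{theorem}[\cite{BDM}]\label{bdm}
The algebra $U$ is $g^r$-rational. Its inequivalent irreducible $g^r$-twisted modules are the spaces $T_r^\bi=W^{i_1}\otimes\dots\otimes W^{i_d}$, indexed by the words $\bi$ with $r\in H_\bi$, with the structure determined by
\begin{equation}\label{Y}
Y(v_1\otimes\dots\otimes v_d,z)=\bigotimes_{a=1}^dY_{W^{i_a}}\big(\Delta_l(z)v_a,z^{1/l}\big).
\end{equation}
If $N_a$ is the degree operator of the $a$-th factor, then on $T_r^\bi$
\begin{equation}\label{weight}
L(0)-\frac{kc}{24}=\frac1l\sum_{a=1}^d(N_a+\mu_{i_a}).
\end{equation}
\end{theorem}

\begin{lemma}\label{delta}
$\Delta_l(1)=l^{-L[0]}$.
\end{lemma}

\begin{proof}
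As in \cite{BDM}, we compute with formal changes of coordinate. The operators $L(n)$, $n\ge0$, integrate to an action on $V$ of the group of continuous automorphisms of $\C[[t]]$, with $L(n)$ corresponding to $-t^{n+1}\frac d{dt}$ \cite[Chapter 6]{FB}. Both operators in the lemma come from this group, so it suffices to compare the images of $t$.

Since $l^{-L(0)}$ sends $t$ to $lt$, the automorphism $\Delta_l(1)$ sends $t$ to $(1+t)^l-1$. By \eqref{L0}, $L[0]$ corresponds to $-(1+t)\log(1+t)\frac d{dt}=-y\frac d{dy}$, where $y=\log(1+t)$. Hence $l^{-L[0]}$ sends $y$ to $ly$, and so it also sends $t=e^y-1$ to $(1+t)^l-1$.
\end{proof}

\subsection{The action of $g$}

Define an operator $\phi$ on $\bigoplus_\bi T_r^\bi$, mapping $T_r^\bi$ to $T_r^{g\bi}$, by
\begin{equation}\label{phi}
\phi(w_1\otimes\dots\otimes w_d)=\e\Big(\frac{x\deg w_d}{l}\Big)\,w_d\otimes w_1\otimes\dots\otimes w_{d-1}
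\end{equation}
for homogeneous $w_a$. It does not depend on the choice of $x$, which is unique modulo $l$. (Conjugation by $\e(\frac xk\sum_a aN_a)$ turns $\phi$ into the operator of \cite[(3.7)]{DXY}.)

\begin{lemma}\label{action}
We have $\phi^k=1$ and $\phi Y(u,z)\phi^{-1}=Y(gu,z)$ for all $u\in U$. In particular, $T_r^{g\bi}\circ g\cong T_r^\bi$, and $T_r^\bi$ is $g^s$-stable if and only if $s\in H_\bi$.
\end{lemma}

\begin{proof}
Since $\phi^d=\e(\frac xl\sum_aN_a)$, we have $\phi^k=1$. For $1\le a\le d$ the operator $Y(v^a,z)$ acts on the $a$-th factor alone. The second identity is therefore clear for $u=v^a$ with $1\le a<d$. For $a=d$, equations \eqref{weight} and \eqref{monodromy} give
\begin{align*}
\phi Y(v^d,z)\phi^{-1}&=\e(xN_1/l)\,Y(v^1,z)\,\e(-xN_1/l)\\
&=\e(xL(0))\,Y(v^1,z)\,\e(-xL(0))=Y(g^{rx}v^1,z)=Y(v^{d+1},z).
\end{align*}
As $\phi$ commutes with $L(0)$, the identity passes from $u$ to $g^ru$ by \eqref{monodromy}. It thus holds for all $v^a$, $a\in\Z_k$, and these vectors generate $U$.
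\end{proof}

\section{Trace functions and the $S$-matrix of $V^{\otimes k}$}

Fix integers $r,s$ and put $f=\gcd(r,s,k)$. The words $\bi$ with $r,s\in H_\bi$ are those with period $f$, so they correspond to arbitrary tuples $(i_1,\dots,i_f)$. For such a word set
\[
Z_\bi^{r,s}(u,\tau)=\tr_{T_r^\bi}o(u)\,\phi^s\,q^{L(0)-kc/24}.
\]
By Theorem \ref{bdm} and Lemma \ref{action}, these functions span $\mathcal B(r,s)$.

\subsection{Trace functions}

Put
\[
B_{r,s}=\begin{pmatrix}d_r/f&sx_r/f\\0&l_r\end{pmatrix},\qquad
\beta_{r,s}=\frac{sx_r}{fl_r},\qquad
F_j^{r,s}=\e(-\beta_{r,s}\mu_j)\,Z_j|B_{r,s}.
\]

\begin{lemma}\label{trace}
For all $v_1,\dots,v_f\in V$,
\[
Z_\bi^{r,s}(v_1\otimes\dots\otimes v_f,\tau)=\prod_{a=1}^fF_{i_a}^{r,s}(v_a,\tau).
\]
\end{lemma}

\begin{proof}
Write $u=v_1\otimes\dots\otimes v_f$, $B=B_{r,s}$ and $\beta=\beta_{r,s}$, so that $B\tau=\frac{d}{fl}\tau+\beta$. Choose a homogeneous basis of each $W^j$, and denote dual basis vectors by a star. Let $w=w_1\otimes\dots\otimes w_d\in T_r^\bi$ be a product of basis vectors, with indices read modulo $d$. The vector $\phi^sw$ is a multiple of $w_{1-s}\otimes\dots\otimes w_{d-s}$. By \eqref{Y} and Lemma \ref{delta}, the diagonal entry of $o(u)\phi^s$ at $w$ is the same multiple of
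\begin{equation}\label{entry}
\prod_{a=1}^f\big\langle w_a^*,Y(l^{-L[0]}v_a,1)w_{a-s}\big\rangle\prod_{a=f+1}^d\langle w_a^*,w_{a-s}\rangle .
\end{equation}
The cycles of $a\mapsto a-s$ on $\Z_d$ are the residue classes modulo $f$. The second product imposes $w_a=w_{a-s}$ at all but one step of each cycle. Hence \eqref{entry} vanishes unless $w_a$ depends only on $a$ modulo $f$, and then it equals $\prod_{a=1}^f\langle w_a^*,o(l^{-L[0]}v_a)w_a\rangle$.

For such a $w$, put $n_a=\deg w_a$. Then $\phi^fw=\e\big(\frac xl(n_1+\dots+n_f)\big)w$ by \eqref{phi}. Together with \eqref{weight}, this shows that $\phi^sq^{L(0)-kc/24}$ multiplies $w$ by
\[
\prod_{a=1}^f\e\Big(\beta n_a+\frac{d}{fl}(n_a+\mu_{i_a})\tau\Big)
=\prod_{a=1}^f\e(-\beta\mu_{i_a})\,\e\big((n_a+\mu_{i_a})B\tau\big).
\]
Summing over $w_1,\dots,w_f$ gives $\prod_{a=1}^f\e(-\beta\mu_{i_a})Z_{i_a}(l^{-L[0]}v_a,B\tau)$, as required.
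\end{proof}

\subsection{The $S$-transformation}

The rows of $B_{r,s}$ lie in the lattice $\Lambda_{r,s}=\{(m,n)\in\Z^2\mid ms\equiv nr\pmod k\}$. They form a basis of it, because its index in $\Z^2$ is $k/f=\det B_{r,s}$. Since $\Lambda_{r,s}S=\Lambda_{s,-r}$, the rows of $B_{r,s}S$ and those of $B_{s,-r}$ are equally oriented bases of one lattice. Therefore
\begin{equation}\label{A}
A_{r,s}:=B_{r,s}\,S\,B_{s,-r}^{-1}
=\begin{pmatrix}\dfrac{sx_r}{d_s}&\dfrac{rsx_rx_s-d_rd_s}{fk}\\[3mm]\dfrac{fk}{d_rd_s}&\dfrac{rx_s}{d_r}\end{pmatrix}
\end{equation}
belongs to $\Gamma$. Define
\begin{equation}\label{P}
P_{i,j}^{r,s}=\e(-\beta_{r,s}\mu_i-\beta_{s,r}\mu_j)\,\rho(A_{r,s})_{i,j}\qquad(0\le i,j\le p).
\end{equation}
If $r=0$ or $s=0$, then $A_{r,s}=S$ and $P_{i,j}^{r,s}=S_{i,j}$.

\begin{proposition}\label{transform}
For every word $\bi$ with $r,s\in H_\bi$, we have on $U\times\mathbb H$
\[
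Z_\bi^{r,s}|S=\sum_{\bj:\ r,s\in H_\bj}\Big(\prod_{a=1}^fP_{i_a,j_a}^{r,s}\Big)Z_\bj^{s,-r}.
\]
\end{proposition}

\begin{proof}
From $B_{r,s}S=A_{r,s}B_{s,-r}$ and $\beta_{s,-r}=-\beta_{s,r}$ we get
\[
F_i^{r,s}|S=\e(-\beta_{r,s}\mu_i)\,(Z_i|A_{r,s})|B_{s,-r}=\sum_{j=0}^pP_{i,j}^{r,s}F_j^{s,-r}.
\]
The operator $L[0]$ is additive on tensor products and kills $\one$. So, by Lemma \ref{trace}, the two sides of the proposition agree on $V^{\otimes f}\times\mathbb H$.

Both sides lie in $\mathcal B(s,-r)$ by Theorem \ref{dlm}. It remains to see that restriction to $V^{\otimes f}\times\mathbb H$ is injective on this space. By Lemma \ref{trace}, the spanning functions $Z_\bj^{s,-r}$ restrict to nonzero multiples of the functions $Z_{W^{j_1}\otimes\dots\otimes W^{j_f}}|B_{s,-r}$. These are linearly independent, by Theorem \ref{zhu} for $V^{\otimes f}$ and because $B_{s,-r}$ acts invertibly.
\end{proof}

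\section{$S$-matrix for $(V^{\otimes k})^{\langle g\rangle}$}

\subsection{Irreducible modules}

For $r\in H_\bi$ and $0\le m<|H_\bi|$, put
\[
M(r,\bi,m)=\{w\in T_r^\bi\mid\phi^sw=\e(-sm/k)\,w\ \text{ for all }s\in H_\bi\}.
\]
These are the eigenspaces of the cyclic group $H_\bi$ on $T_r^\bi$. By Lemma \ref{action} they are $U^G$-modules, and $\phi$ gives an isomorphism $M(r,\bi,m)\cong M(r,g\bi,m)$.

\begin{proposition}\label{list}
The algebra $U^G$ is rational and $C_2$-cofinite. Its inequivalent irreducible modules are the $M(r,\bi,m)$, where $\bi$ runs over the words up to rotation, $r\in H_\bi$ and $0\le m<|H_\bi|$.
\end{proposition}

\begin{proof}
The fixed points of a finite cyclic group on a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type are rational and $C_2$-cofinite \cite{M,CM}. In this situation, if every irreducible twisted module other than $U$ has positive conformal weight, then \cite[Theorems 3.1--3.3]{DRX17} lists the irreducible $U^G$-modules without repetition, as follows. Take one irreducible twisted module from each $G$-orbit. Its stabilizer acts on it projectively; take the multiplicity spaces of all simple modules of the resulting twisted group algebra. By Lemma \ref{action}, the stabilizer of $T_r^\bi$ is $\{g^s\mid s\in H_\bi\}$, and it acts linearly by $g^s\mapsto\phi^s$. This gives the stated list.

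By \eqref{weight}, the conformal weight of $T_r^\bi$ is $\frac1l\sum_{a=1}^d\lambda_{i_a}+\frac{d(l^2-1)c}{24l}$, so the positivity hypothesis follows from the known inequality $c>0$ (cf.\ \cite{DM}). Indeed, if $c\le0$, all $Z_j(\one,\tau)$ stay bounded as $\tau\to\infty$ along the imaginary axis, and hence so does $Z_0(\one,-1/\tau)$. Then $V$ is finite dimensional. As $L(-1)$ is injective in positive weights, this forces $V=\C\one$, which was excluded.
\end{proof}

\subsection{The $S$-matrix}

\begin{theorem}\label{main}
Let $M(r,\bi,m)$ and $M(s,\bj,n)$ be irreducible $(V^{\otimes k})^{\langle g\rangle}$-modules, with $0\le r,s<k$, and let $f=\gcd(r,s,k)$. If $s\in H_\bi$ and $r\in H_\bj$, then
\begin{equation}\label{formula}
S_{M(r,\bi,m),\,M(s,\bj,n)}=\frac1{|H_\bi|}\,\e\Big(\frac{sm+rn}k\Big)\sum_{\bj'\in G\bj}\ \prod_{a=1}^fP_{i_a,j'_a}^{r,s},
\end{equation}
where $G\bj$ is the set of distinct rotations of $\bj$ and $P^{r,s}$ is given by \eqref{A} and \eqref{P}. Otherwise the entry is $0$.
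\end{theorem}

\begin{proof}
The eigenspace decompositions give the following identities on $U^G\times\mathbb H$, the second for all $s$ and $\bj$ with $r,s\in H_\bj$:
\[
Z_{M(r,\bi,m)}=\frac1{|H_\bi|}\sum_{s\in H_\bi}\e\Big(\frac{sm}k\Big)Z_\bi^{r,s},\qquad
Z_\bj^{s,-r}=\sum_{n=0}^{|H_\bj|-1}\e\Big(\frac{rn}k\Big)Z_{M(s,\bj,n)}.
\]
Apply $S$ to the first, use Proposition \ref{transform}, and substitute the second:
\[
Z_{M(r,\bi,m)}|S=\frac1{|H_\bi|}\sum_{s\in H_\bi}\ \sum_{\bj:\ r,s\in H_\bj}\ \sum_{n=0}^{|H_\bj|-1}
\e\Big(\frac{sm+rn}k\Big)\Big(\prod_{a=1}^{\gcd(r,s,k)}P_{i_a,j_a}^{r,s}\Big)Z_{M(s,\bj,n)}.
\]
By Proposition \ref{list}, two modules on the right are isomorphic exactly when their labels differ by a rotation of $\bj$. Collecting these terms proves the theorem.
\end{proof}

The two remarks below compare the result with \cite{DXY}; they are not part of the proof.

\begin{remark}\label{dictionary}
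The triples $(d_1,l_1,p)$ and $(d,l,x)$ of \cite{DXY} are our $(d_r,l_r,x_r)$ and $(d_s,l_s,x_s)$, and the matrix $A^{r,s}$ there is $S^{-1}A_{r,s}$. Thus $\prod_aP_{i_a,j_a}^{r,s}$ is the expression in \cite[Lemma 4.4]{DXY} without its factor $(l_1/l)^f$, and for $r=0$ it is the expression in \cite[Lemma 4.5]{DXY}. The four parts of \cite[Theorem 5.4]{DXY} correspond to the following instances of Theorem \ref{main}.
\begin{itemize}
\item In part (1), $r\ne0$ and $H_\bi=\langle r\rangle$. The prefactor is $1/l_r$, and $s\in H_\bi$ means $d_r\mid s$. In part (2), $r\neq 0$ and $\bi$ is constant. The prefactor is $1/k$, and $s\in H_\bi$ always holds.
\item In each of these two parts, the first two lines have $s\ne0$, with $H_\bj=\langle s\rangle$ (a sum of $d_s$ terms) or with $\bj$ constant (one term). The next two lines have $s=0$, and the last line is the vanishing statement.
\item Parts (3) and (4) have $r=s=0$. Formula \eqref{formula} gives $\sum_{b=0}^{k-1}\prod_{a=1}^kS_{i_a,j_{a+b}}$ if $H_\bi=H_\bj=0$. It gives $\prod_{a=1}^kS_{i_a,j}$ if $H_\bi=0$ and $\bj=(j,\dots,j)$, and $\frac1kS_{i,j}^k$ if $\bi=(i,\dots,i)$ and $\bj=(j,\dots,j)$.
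\end{itemize}
\end{remark}

\begin{remark}\label{corrections}
For prime $k$ the two statements agree. For composite $k$, the December 2021 version of \cite{DXY} needs three corrections.

(a) The factor $(l_1/l)^f$ must be omitted. For example, let $V$ be the moonshine module and $k=4$. Then $\rho$ is trivial, and all entries in \eqref{formula} have modulus $1/4$. With the factor, the entries for $(r,s)=(1,2)$ and $(2,1)$ would have moduli $1/2$ and $1/8$, contrary to the symmetry of the $S$-matrix \cite{H}. The factor arises because the inserted vectors are treated as sums of $l_1$ terms on one side of the comparison and of $l$ terms on the other.

(b) A nonconstant word with $r\in H_\bi$ need not have $H_\bi=\langle r\rangle$. For $k=4$, the module $W^0\otimes W^1\otimes W^0\otimes W^1$ is $g^2$-stable and splits into two irreducible $U^G$-modules. Moreover, words are identified only under rotation, so they cannot be assumed to be sorted.

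(c) For $s=0$, $d_r>1$ and $r\in H_\bj$, the entry is
\[
\frac{\e(rn/k)}{|H_\bi|}\sum_{\bj'\in G\bj}\ \prod_{a=1}^{d_r}S_{i_a,j'_a}.
\]
The phase is present, the sum has $|G\bj|$ terms rather than $r$, and constant words $\bj$ are included.
\end{remark}

\end{document}
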